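\documentclass[12pt]{amsart}

\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[Duality in Buchsbaum rings via Koszul syzygies]{Duality in Buchsbaum rings \\ via Koszul syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murai, Novik, and Yoshida proved that a graded Buchsbaum algebra of depth at least two and its canonical module become Matlis dual, up to a shift, once Goto's submodule $\Sigma(\Theta;-)$ is factored out of each. We give a short proof that starts from the definition of a Buchsbaum module. Over the polynomial ring generated by $\Theta$, the algebra is a direct summand of a sum of free modules and Koszul syzygies. The syzygies contribute nothing to either side of the duality, and for free modules the duality is evident. The same argument yields the algebraic interpretation of the $h''$-numbers of Buchsbaum complexes.
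\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a duality theorem for Buchsbaum rings that grew out of the study of face numbers of manifolds. Its model is a classical fact: if $R$ is a Cohen--Macaulay graded algebra with canonical module $\omega_R$ and $\Theta$ is a homogeneous system of parameters (h.s.o.p.), then $\omega_R/\Theta\omega_R$ is a shift of the Matlis dual of $R/\Theta R$. Stanley--Reisner rings of manifolds are in general only Buchsbaum, and for them one has to pass to smaller quotients. This was done for connected orientable homology manifolds without boundary by Novik and Swartz \cite{NS}, and for all Buchsbaum graded algebras of depth at least two by Murai, Novik, and Yoshida \cite{MNY}.

Their theorem requires some notation. Let $\FF$ be a field, let $S=\FF[x_1,\dots,x_n]$ have the standard grading, and put $\mm=(x_1,\dots,x_n)$. We write $(-)^\vee$ for the graded Matlis dual. A finitely generated graded $S$-module $M$ of Krull dimension $d$ has \emph{canonical module} $\omega_M=H^d_\mm(M)^\vee$. With an h.s.o.p.\ $\Theta=\theta_1,\dots,\theta_d$ one associates, following Goto \cite{Go83}, the submodule
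\begin{equation}\label{sigma}
\Sigma(\Theta;M)=\Theta M+\sum_{i=1}^d\big((\theta_j: j\neq i)M:_M\theta_i\big).
\end{equation}
Our aim is a simple proof of the following statement.

\begin{theorem}\label{main}
Let $M$ be a finitely generated graded Buchsbaum $S$-module of Krull dimension $d\geq2$ with $H^1_\mm(M)=0$. For every h.s.o.p.\ $\Theta=\theta_1,\dots,\theta_d$ of $M$, there is an isomorphism of graded $S$-modules
\[
\omega_M/\Sigma(\Theta;\omega_M)\cong\big(M/\Sigma(\Theta;M)\big)^\vee(-\delta),
\qquad\text{where }\ \delta=\sum_{i=1}^d\deg\theta_i.
\]
\end{theorem}

The case in which $M=S/I$ has depth at least two is precisely \cite[Theorem 1.3]{MNY}. The proof given there constructs a surjection and then compares the lengths of its source and target. It rests on a graded version of a theorem of Goto, which computes $\Sigma(\Theta;M)/\Theta M$ and is established in an appendix, and on the multiplicity formula for Buchsbaum modules. It also quotes several theorems on canonical modules: the Buchsbaum property of $\omega_M$, formulas for its local cohomology and its multiplicity, and biduality. A different route to Poincar\'e duality for face rings of manifolds is due to Adiprasito and Yashfe \cite{AY}; it uses the partition complex and so requires a simplicial complex. We know of no proof of the general theorem other than that of \cite{MNY}.

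Our proof uses none of these results and counts no lengths. Over the polynomial ring $A=\FF[\theta_1,\dots,\theta_d]$, the canonical module is a shift of $\Hom_A(M,A)$, and the duality is given by evaluation:
\[
(f,u)\longmapsto f(u) \bmod (\Theta).
\]
This pairing respects direct sums and is perfect for free modules. For the other Koszul syzygies that can occur in $M$, both of the spaces being paired are zero.

The reduction to Koszul syzygies is a known idea. Eisenbud and Goto \cite{EG,Go87} showed that a maximal Buchsbaum module over a regular ring is a direct sum of syzygies of the residue field; see also Chang \cite{Ch}, and Miyazaki \cite{Mi} for an account of the proofs. We need only a weak form of that theorem, and we prove it in full. As in \cite{Go87}, the first step is a form of the surjectivity criterion of St\"uckrad and Vogel (see \cite{SV}); the second is a splitting argument of the kind introduced by Horrocks \cite{Ho}. What we add is the observation that $\Sigma(\Theta;-)$ discards the non-free syzygies, and that this accounts for the duality. The only facts taken for granted in the proof of Theorem \ref{main} are the exactness and self-duality of the Koszul complex, the Auslander--Buchsbaum formula, and basic properties of local cohomology, for which see \cite[Chapters 1 and 3]{BH}.

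Section 2 contains the whole proof of Theorem \ref{main}. In Section 3 we recover, by the same method, the results of \cite{MNY} on the meaning of the $h''$-numbers and on duality for manifolds with boundary.

\section{Duality in Buchsbaum modules}

We first fix terminology. A finitely generated graded $S$-module $N$ is \emph{Buchsbaum} if each of its h.s.o.p.'s $y_1,\dots,y_r$ satisfies
\begin{equation}\label{weak}
(y_1,\dots,y_{j-1})N:_N y_j=(y_1,\dots,y_{j-1})N:_N\mm\qquad\text{for }1\leq j\leq r.
\end{equation}
In this case $N/y_1N$ is Buchsbaum of dimension $r-1$, since any h.s.o.p.\ for it, preceded by $y_1$, is an h.s.o.p.\ for $N$.

Throughout the section, $M$ is a Buchsbaum module of dimension $d\geq1$ with h.s.o.p.\ $\Theta$. Put $A=\FF[\theta_1,\dots,\theta_d]\subseteq S$ and $\nn=(\Theta)A$. Then $A$ is a polynomial ring in the $\theta_i$, and $M$ is finitely generated over $A$. For a finitely generated graded $A$-module $N$, we write
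\[
H^i(N)=H^i_\nn(N),\qquad N^*=\Hom_A(N,A),\qquad Q(N)=N/\Sigma(\Theta;N),
\]
with $\Sigma(\Theta;N)$ defined by \eqref{sigma}. Every $A$-linear map $N\to N'$ sends $\Sigma(\Theta;N)$ into $\Sigma(\Theta;N')$. Thus $Q$ is an additive functor, and $Q(A)=A/\nn=\FF$.

On $M$ and its quotient $S$-modules, $H^i$ agrees with $H^i_\mm$. Since $H^d(N)=N\otimes_AH^d(A)$ and $H^d(A)^\vee\cong A(-\delta)$, adjunction gives a natural isomorphism
\begin{equation}\label{top}
H^d(N)^\vee\cong N^*(-\delta).
\end{equation}
By naturality, $\omega_M\cong M^*(-\delta)$ as $S$-modules, where $(sf)(u)=f(su)$.

Let $(K_\bullet,\partial)$ be the Koszul complex of $\Theta$ over $A$, a graded free resolution of $\FF$. The module $K_i$ has a basis $\{e_C\}$ indexed by the $i$-subsets $C$ of $\{1,\dots,d\}$. The \emph{Koszul syzygies} are the modules $E_i=K_i/\partial K_{i+1}$ for $0\le i\le d$. So $E_0=\FF$, the module $E_d$ is free, and there are exact sequences
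\begin{equation}\label{syz}
0\longrightarrow E_i\longrightarrow K_{i-1}\longrightarrow E_{i-1}\longrightarrow0\qquad(1\leq i\leq d).
\end{equation}
Free modules have no local cohomology below $d$. Hence induction on $i$ shows that, for $j<d$,
\begin{equation}\label{cohE}
H^j(E_i)=\begin{cases}\FF\ \text{ (in degree $0$)},&\text{if }j=i,\\ 0,&\text{if }j\neq i.\end{cases}
\end{equation}

\begin{lemma}\label{vanish}
Let $0\leq i<d$. Then $Q(E_i)=0$, and if $i\neq1$, then also $Q(E_i^*)=0$.
\end{lemma}

\begin{proof}
Given a generator $e_C$ of $E_i$, choose $c\notin C$. The relation $\partial e_{C\cup\{c\}}=0$ in $E_i$ shows that $\theta_ce_C\in(\theta_j:j\in C)E_i$, so $e_C\in\Sigma(\Theta;E_i)$. This proves the first claim. Next, $E_0^*=0$. For $i\geq1$, the self-duality and exactness of $K_\bullet$ give, up to a shift,
\[
E_i^*=\Ker(K_i^*\to K_{i+1}^*)\cong\Ker(K_{d-i}\to K_{d-i-1})\cong E_{d-i+1}.
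\]
If $i\geq2$, then $d-i+1<d$ and the first claim applies.
\end{proof}

To compare $M$ with the $E_i$, we need two standard consequences of \eqref{weak} (cf.\ \cite[Chapter I]{SV}). We include their proofs.

\begin{lemma}\label{basic}
Let $N$ be a Buchsbaum module with h.s.o.p.\ $y_1,\dots,y_r$, where $r\geq1$. Then
\begin{itemize}
\item[(i)] $\mm H^i_\mm(N)=0$ for all $i<r$, and
\item[(ii)] $H^0_\mm(N)\cap(y_1,\dots,y_r)N=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $y$ belongs to an h.s.o.p., then $0:_Ny^t=0:_N\mm$ for all $t\geq1$. Therefore $H^0_\mm(N)=0:_Ny=0:_N\mm$. This settles the case $i=0$ and gives an exact sequence (we suppress the shift)
\begin{equation}\label{cut}
0\longrightarrow N/H^0_\mm(N)\stackrel{y}{\longrightarrow}N\longrightarrow N/yN\longrightarrow0.
\end{equation}
For $i>0$ we have $H^i_\mm(N/H^0_\mm(N))=H^i_\mm(N)$, so the image of the connecting map $H^{i-1}_\mm(N/yN)\to H^i_\mm(N)$ consists of the classes killed by $y$. By induction on $i$, this image is killed by $\mm$ when $i<r$. As every class is killed by some $y=y_1^t$, part (i) follows.

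(ii) Suppose that $u\in H^0_\mm(N)$ lies in $L+y_jN$, where $L=(y_1,\dots,y_{j-1})N$, say $u\equiv y_jv \pmod L$. From $y_ju=0$ we get $v\in L:_Ny_j^2=L:_N\mm$, and so $u\in L$. Applying this for $j=r,\dots,1$ gives $u=0$.
\end{proof}

Put $M_j=M/(\theta_{j+1},\dots,\theta_d)M$. This is a Buchsbaum module with h.s.o.p.\ $\theta_1,\dots,\theta_j$, and $M_d=M$. The next lemma is the form of the surjectivity criterion that we use.

\begin{lemma}\label{lift}
Let $0\leq i<j\leq d$. For each homogeneous $\eta\in H^i(M_j)$, there is a homogeneous $A$-linear map $g:E_i\to M_j$ such that $\eta$ lies in the image of $H^i(g)$.
\end{lemma}

\begin{proof}
We use induction on $i$. By Lemma \ref{basic}(i), $\nn\eta=0$. If $i=0$, send $1\in E_0=\FF$ to $\eta$.

Let $i>0$. Since $\theta_j\eta=0$, the class $\eta$ is the image of a homogeneous $\eta'\in H^{i-1}(M_{j-1})$ under the connecting map of \eqref{cut} with $N=M_j$ and $y=\theta_j$. Take a map $g':E_{i-1}\to M_{j-1}$ for $\eta'$. Because $K_{i-1}$ is free, $g'$ lifts to a commutative diagram of homogeneous maps
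\[
\begin{CD}
0@>>>E_i@>>>K_{i-1}@>>>E_{i-1}@>>>0\\
@. @VV{g''}V @VVV @VV{g'}V @.\\
0@>>>M_j/H^0(M_j)@>{\theta_j}>>M_j@>>>M_{j-1}@>>>0.
\end{CD}
\]
Connecting maps are natural, so $\eta$ lies in the image of $H^i(g'')$. It remains to compose $g''$ with a graded $A$-linear section of $M_j\to M_j/H^0(M_j)$. Such a section exists: $H^0(M_j)$ embeds in $M_j/\nn M_j$ by Lemma \ref{basic}(ii), and any graded $\FF$-linear retraction of this embedding gives an $A$-linear retraction $M_j\to H^0(M_j)$.
\end{proof}

From this we obtain a weak form of the theorem of Eisenbud and Goto.

\begin{proposition}\label{split}
There are finitely generated graded free $A$-modules $F$ and $G$ and an isomorphism of graded $A$-modules
\[
M\oplus G\cong F\oplus\bigoplus_{i=0}^{d-1}H^i(M)\otimes_\FF E_i.
\]
\end{proposition}

\begin{proof}
For $i<d$, the module $H^i(M)$ is Artinian and killed by $\mm$, so it has a finite homogeneous $\FF$-basis. For each basis element $\eta$, Lemma \ref{lift} provides a map $E_i(-\deg\eta)\to M$. Add to these maps a surjection $F\to M$ from a finitely generated graded free module. Denoting the right-hand side of the statement by $E$, we get an exact sequence
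\[
0\longrightarrow G\longrightarrow E\longrightarrow M\longrightarrow0
\]
in which, by \eqref{cohE}, the map $H^i(E)\to H^i(M)$ is bijective for all $i<d$.

The long exact sequence now shows that $H^i(G)=0$ for $i<d$ and that $H^d(G)\to H^d(E)$ is injective. By the first fact and the Auslander--Buchsbaum formula, $G$ is free. By the second and \eqref{top}, the restriction map $E^*\to G^*$ is onto. So the coordinate functions of $G$ extend to $E$, where they define a retraction $E\to G$.
\end{proof}

The duality can now be checked one summand at a time.

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be a finitely generated graded $A$-module. Evaluation $N^*\times N\to A$ is $A$-linear in each variable, so it induces a pairing $Q(N^*)\times Q(N)\to Q(A)=\FF$. This is the same as a degree-preserving map
\[
\Phi_N:Q(N^*)\longrightarrow Q(N)^\vee,
\]
and clearly $\Phi_{N\oplus N'}=\Phi_N\oplus\Phi_{N'}$.

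For $N=A$ the pairing is multiplication in $\FF$, so $\Phi_N$ is bijective whenever $N$ is free. It is also bijective when $N$ is a shift of $E_i$ with $i<d$ and $i\neq1$, since then its source and target are zero by Lemma \ref{vanish}. As $H^1(M)=0$, Proposition \ref{split} shows that $\Phi_M\oplus\Phi_G$ is bijective, and hence so is $\Phi_M$.

Finally, $\Phi_M$ is $S$-linear because $(sf)(u)=f(su)$. Shifting by $-\delta$ and using $\omega_M\cong M^*(-\delta)$ completes the proof.
\end{proof}

\begin{remark}
The hypothesis $H^1_\mm(M)=0$ is also necessary. Indeed, for $d\geq2$ we have $Q(E_1)=0$, whereas $E_1^*\cong A$. So for every Buchsbaum module $M$ of dimension $d\geq2$, the map $\Phi_M$ is surjective and its kernel has dimension $\dim_\FF H^1_\mm(M)$.
\end{remark}

\begin{remark}
It is noted in \cite[Remark 2.4]{MNY} that the original argument also applies to local rings. Ours uses the ground field to form $A$, and we make no claim about that variant.
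\end{remark}

\section{Applications to Stanley--Reisner rings}

We now turn to the combinatorial statements that motivated Theorem \ref{main}; see \cite{MNY} for undefined terms. Let $\Gamma\subseteq\Delta$ be simplicial complexes on $\{1,\dots,n\}$ with Stanley--Reisner ideals $I_\Gamma\supseteq I_\Delta$, and suppose that $\Delta\setminus\Gamma$ has dimension $d-1\geq0$. The pair $(\Delta,\Gamma)$ is called \emph{Buchsbaum} if the $d$-dimensional module $\FF[\Delta,\Gamma]=I_\Gamma/I_\Delta$ is. Its $h$-numbers are determined by the Hilbert series,
\[
(1-t)^d\Hilb(\FF[\Delta,\Gamma])=\sum_{j=0}^dh_j(\Delta,\Gamma)\,t^j.
\]
Writing $\tilde\beta_i=\dim_\FF\widetilde H_i(\Delta,\Gamma;\FF)$, one defines its \emph{$h''$-numbers} by
\[
h''_j(\Delta,\Gamma)=h_j(\Delta,\Gamma)-\binom dj\sum_{i=1}^{\min\{j,\,d-1\}}(-1)^{j-i}\tilde\beta_{i-1}.
\]
If $(\Delta,\Gamma)$ is Buchsbaum and $i<d$, then by Hochster's formula \cite[Theorem 1.8]{AS} the module $H^i_\mm(\FF[\Delta,\Gamma])$ lives in degree $0$ and has dimension $\tilde\beta_{i-1}$. Here $\tilde\beta_{-1}=0$.

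The following result is \cite[Theorem 1.2]{MNY}, where it is deduced from Goto's theorem on $\Sigma(\Theta;M)/\Theta M$ and Schenzel's formula \cite{Sc}. Neither is needed here.

\begin{theorem}[Murai--Novik--Yoshida]\label{hpp}
If $(\Delta,\Gamma)$ is Buchsbaum and $\Theta$ is a linear system of parameters for $M=\FF[\Delta,\Gamma]$, then $\dim_\FF\big(M/\Sigma(\Theta;M)\big)_j=h''_j(\Delta,\Gamma)$ for $0\leq j\leq d$.
\end{theorem}

\begin{proof}
The expression $D(N)=(1-t)^d\Hilb(N)-\Hilb(Q(N))$ is additive on direct sums of $A$-modules and vanishes on free ones. For $i<d$, the module $E_i$ is resolved by $K_d\to\dots\to K_i$ and has $Q(E_i)=0$, so $D(E_i)=\sum_{j=i}^d(-1)^{j-i}\binom djt^j$. By Proposition \ref{split}, $D(M)=\sum_{i=1}^{d-1}\tilde\beta_{i-1}D(E_i)$. Now compare the coefficients of $t^j$.
\end{proof}

Together, the two theorems give \cite[Corollary 1.4]{MNY} and the symmetry of $h''$-numbers found by Murai and Novik \cite{MN}.

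\begin{corollary}
Suppose that $\Delta$ is a connected orientable $\FF$-homology $(d-1)$-manifold whose boundary $\partial\Delta$ is non-empty. For any linear system of parameters $\Theta$ of $\FF[\Delta]$,
\[
\FF[\Delta,\partial\Delta]/\Sigma(\Theta;\FF[\Delta,\partial\Delta])\cong\big(\FF[\Delta]/\Sigma(\Theta;\FF[\Delta])\big)^\vee(-d).
\]
In particular, $h''_j(\Delta,\partial\Delta)=h''_{d-j}(\Delta)$ for $0\le j\le d$.
\end{corollary}

\begin{proof}
Both $\Delta$ and $(\Delta,\partial\Delta)$ are Buchsbaum \cite{Sc,AS}, and $H^1_\mm(\FF[\Delta])=0$ because $\Delta$ is connected. Gr\"abe \cite{Gr1,Gr2} proved that $\omega_{\FF[\Delta]}\cong\FF[\Delta,\partial\Delta]$. The claims therefore follow from Theorems \ref{main} and \ref{hpp}.
\end{proof}

\end{document}
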